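\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[numbers,sort&compress]{natbib}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\proba}{\mathbb P}
\newcommand{\esp}{\mathbb E}
\newcommand{\A}{\mathsf A}
\newcommand{\one}{\mathbf 1}
\newcommand{\calL}{\mathcal L}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\uo}{\underline\omega}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\title[Transience of balanced random walks]{The critical moment for transience of random walks in balanced environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

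\begin{document}\sloppy
\begin{abstract}
The critical moment for transience is determined for nearest-neighbor random walks in stationary, elliptic and balanced environments on $\Z^d$, $d\ge3$. The walk is shown to be transient when the inverse transition probabilities have a finite moment of some order larger than $1/(d-1)$, and a recurrent walk is constructed in a mixing environment with finite moments of all orders smaller than $1/(d-1)$. In particular, the exponent $2$ in the transience criterion of \citet{GZ} is lowered to its optimal value $d/(d-1)^2$.
\end{abstract}
\maketitle

\section{Introduction and main results}

\subsection{Random walks in balanced environments}
An elliptic balanced environment on $\Z^d$, or simply an {\em environment}, assigns to each site $x$ a probability vector $\omega(x)=(\omega_1(x),\dots,\omega_d(x))$ with strictly positive entries. The associated random walk moves from $x$ to each of $x\pm e_i$ with probability $\omega_i(x)/2$. It is an irreducible Markov chain and a martingale. The degeneracy of the environment is measured by
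\[
\uo(x):=\min_{i=1,\dots,d}\omega_i(x)\quad\mbox{ and }\quad \varepsilon(x):=\Big(\prod_{i=1}^d\omega_i(x)\Big)^{1/d}.
\]
Since the largest entry is at least $1/d$,
\begin{equation}\label{eq:compare}
\varepsilon(x)^d\ge \uo(x)^{d-1}/d.
\end{equation}
The environment is {\em uniformly elliptic} if $\uo$ is bounded below by a positive constant.

In a stationary, ergodic and uniformly elliptic environment, the walk satisfies a quenched invariance principle, as shown by \citet{Lawler}. It also obeys P\'olya's dichotomy: it is recurrent for $d=2$ and transient for $d\ge3$, by arguments of Kesten and Lawler presented in \citep[Section 3.3]{Zeitouni}. Stationarity matters here, since non-degenerate martingales with bounded steps can be recurrent in every dimension \citep{PPS,GMMW}.

\citet{GZ} took up the problem of how far uniform ellipticity can be relaxed. For $d\ge 3$, they proved transience in all i.i.d.~environments, and in ergodic environments such that
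\begin{equation}\label{eq:GZ}
\esp\,\varepsilon(0)^{-q}<\infty\quad\mbox{ for some } q>2.
\end{equation}
For $d=2$, \citet[Example 1.3]{BD} superposed long random segments to obtain an ergodic environment with a transient walk. Related work on degenerate non-divergence form equations in the continuum concerns regularity and homogenization \citep{AS,Bowman,HM}. To our knowledge, \eqref{eq:GZ} has remained the best moment criterion for transience in ergodic environments, and it was not known whether any moment condition is needed when $d\ge3$. We show that one is needed, and we find the critical exponent. Throughout, $d\ge3$.

\subsection{An aggregated construction}
Here is an informal account of the recurrent example and of the exponent. To visit the typical site of a cube of side $L$ many times, the walk has to cross the cube many more than $L^{d-2}$ times. A martingale can do so only if it can be brought back from distances of order $R=L^{d-1}$. We therefore fill a positive fraction of space with such cubes, and attach to each a private network of about $R$ sites, which we call its anchor.

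The simplest candidate for an anchor is a straight wire of length $R$. It has to hold the walk for $R^2$ steps, and so requires transition probabilities of order $R^{-2}$. We instead aggregate many shorter wires with suitable weights, and collect their leaks at junctions. Iterating this operation brings the smallest probability up to about $R^{-1}$. The junctions also let the anchors of different cubes pass each other without touching. The contribution of all anchors to $\esp\,\uo(0)^{-p}$ is then about $R^{1+p}/L^d$, which is small exactly when $p<1/(d-1)$.

\subsection{Main results}
We begin with the criterion for transience.

\begin{Thm}\label{thm:1}
Let $\omega$ be a stationary environment on $\Z^d$, $d\ge3$, such that
\[
\esp\,\varepsilon(0)^{-q}<\infty\quad\mbox{ for some } q>\frac d{(d-1)^2}.
\]
Then the walk is almost surely transient. In particular, by \eqref{eq:compare}, this is the case if $\esp\,\uo(0)^{-p}<\infty$ for some $p>1/(d-1)$.
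\end{Thm}

The next theorem shows that neither exponent can be lowered. Let $\{T_x\}_{x\in\Z^d}$ be a free, ergodic, measure-preserving action on a standard probability space. By a {\em factor environment} we mean one of the form $\omega(x)=\omega(0)\circ T_x$. It is stationary and ergodic.

\begin{Thm}\label{thm:2}
Let $d\ge3$, let $\omega$ be a uniformly elliptic factor environment, and let $\eta>0$. There is a factor environment $\omega^*$ of the same action such that
\begin{enumerate}[(i)]
\item $\proba(\omega^*(0)\ne\omega(0))\le\eta$,
\item $\esp\,\uo^*(0)^{-p}<\infty$ for all $p<1/(d-1)$, and hence $\esp\,\varepsilon^*(0)^{-q}<\infty$ for all $q<d/(d-1)^2$,
\item the walk in $\omega^*$ is almost surely recurrent.
\end{enumerate}
\end{Thm}

Some comments on the two theorems are in order.

\begin{Rem}
Take a Bernoulli shift and $\omega_i\equiv1/d$. Theorem \ref{thm:2} then says that simple random walk can be made recurrent, while remaining an elliptic martingale, by changing it on a stationary set of arbitrarily small density. The resulting environment is a factor of an i.i.d.~field, and so is mixing. Thus the transience theorem of \citep{GZ} for i.i.d.~environments does not extend to their factors.
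\end{Rem}

\begin{Rem}
The walks in \citep{GZ} may stay put. Passing to the jump chain does not affect transience, and turns the hypothesis of \citep[Theorem 1(ii)]{GZ} into \eqref{eq:GZ}. So Theorem \ref{thm:1} contains that result. For $d=3$ the exponent goes from $2$ to $3/4$, and it tends to zero as $d\to\infty$. We do not decide whether a finite moment of exactly the critical order implies transience.
\end{Rem}

\begin{Rem}
As in \citep{Zeitouni,GZ}, transience is deduced from a mean value inequality. The improvement comes from truncating the contribution of each contact point in the Aleksandrov--Bakelman--Pucci argument, and from working in $\ell^{d/(d-1)}$. In the construction we recover transition probabilities from expected step counts, a device from Markov decision theory \citep{DS}. The cyclic arrangement of wires at a junction is reminiscent of the configurations in the theory of separately convex functions \citep{Tartar}.
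\end{Rem}

Section \ref{sec:Green} contains the facts on Green functions that we need. Theorem \ref{thm:1} is proved in Section \ref{sec:transience}, and Theorem \ref{thm:2} in Section \ref{sec:recurrence}.

\section{Representations and estimates for Green functions}\label{sec:Green}
Cubes are understood as subsets of $\Z^d$. Write $\Lambda_r(x):=x+[-r,r]^d$, $\Lambda_r:=\Lambda_r(0)$, and
\[
D_iu(x):=\frac{u(x+e_i)+u(x-e_i)}2-u(x),\qquad \calL u:=\sum_{i=1}^d\omega_iD_iu.
\]
Let $G_B(y,x)$ be the expected number of visits to $x$ before leaving $B$, for the walk started at $y$. Set $G:=G_{\Z^d}$ and $G_B(y,F):=\sum_{x\in F}G_B(y,x)$. For finite $B$, we have $\calL G_B(\cdot,x)=-\delta_x$ on $B$ and $G_B(y,x)\le G_B(x,x)$. The letters $c,C$ stand for positive constants whose values may vary.

We use the discrete Aleksandrov--Bakelman--Pucci inequality (\citep[Theorem 2.1]{KT}; see also \citep[Section 3]{GZ}). It states that if $B$ is a cube of side $r$, $\calL u\ge-\varphi$ on $B$ and $u=0$ outside $B$, then
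\[
\max_Bu\le Cr\Big(\sum_{x\in B}|\varphi(x)/\varepsilon(x)|^d\Big)^{1/d},
\]
where $C$ depends only on $d$. Taking $u=\sum_xG_B(\cdot,x)\varphi(x)$, we obtain by duality
\begin{equation}\label{eq:ABP}
\sum_{x\in B}\big(\varepsilon(x)G_B(y,x)\big)^{d/(d-1)}\le Cr^{d/(d-1)},\quad y\in B.
\end{equation}

A {\em flux} is a $d$-tuple $m=(m_1,\dots,m_d)$ of finitely supported real functions on $\Z^d$. We identify signed measures on $\Z^d$ with functions, write $\|\cdot\|$ for the $\ell^1$ norm, and set
\[
|m|:=\sum_{i=1}^d|m_i|,\qquad \|m\|:=\sum_x|m|(x),\qquad \A m:=\sum_{i=1}^dD_im_i,\qquad \df(m):=\|(\A m)^-\|.
\]
The {\em defect} $\df(m)$ is subadditive. A flux is {\em $\alpha$-elliptic}, $\alpha>0$, if $m_i\ge\alpha|m|$ for all $i$. Such a flux is non-negative, and sums of $\alpha$-elliptic fluxes are $\alpha$-elliptic.

The basic example is the following. A {\em controlled walk} chooses at each step an axis, by a rule that may be random and depend on the past, and then a sign by a fair coin. Suppose that it is confined to a finite set and stopped at an integrable stopping time. Its {\em occupation flux} $m$ is defined by letting $m_i(x)$ be the expected number of steps taken from $x$ along axis $i$. Counting arrivals and departures at each site gives
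\begin{equation}\label{eq:occupation}
\A m=(\mbox{law of the final position})-(\mbox{law of the initial position}).
\end{equation}

The next lemma reduces the construction of large Green functions to a linear problem.

\begin{Lem}\label{lem:flux}
Let $m$ be a flux supported in a finite set $B$, with $m_i=\omega_i|m|$ for all $i$. Then, for $x\in B$,
\[
|m|(x)=-\sum_y\A m(y)G_B(y,x)\le \df(m)\,G_B(x,x).
\]
\end{Lem}
\begin{proof}
Put $u=G_B(\cdot,x)$. Each $D_i$ is symmetric, so $\sum_y\A m(y)u(y)=\sum_y|m|(y)\calL u(y)=-|m|(x)$. The inequality follows from $0\le u\le u(x)$.
\end{proof}

We also need a lower bound in uniformly elliptic environments. It is a discrete version of a classical estimate \citep{KS,FS}, and we include the standard covering argument. What matters for us is that the proportion of sites does not depend on the ellipticity constant.

\begin{Lem}\label{lem:bulk}
Assume $\uo\ge\kappa>0$. Let $K\ge1$, let $L\ge 8dK$ be an integer, and let $\nu$ be a probability measure on $\Lambda_K$. Then
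\[
\sum_y\nu(y)G_{\Lambda_{L-1}}(y,x)\ge cL^{2-d}
\]
for at least $\frac12(L/(8d))^d$ sites $x$, where $c$ depends only on $d$ and $\kappa$.
\end{Lem}
\begin{proof}
Write $\Gamma(F):=\sum_y\nu(y)G_{\Lambda_{L-1}}(y,F)$. Let $Q_0=[0,s_0)^d$, with $s_0$ the power of two in $(L/(8d),L/(4d)]$. For a dyadic cube $Q\subset Q_0$ of side $s$ and center $x_Q$, put $Q^*:=\{x:|x-x_Q|_\infty\le2ds\}\subset\Lambda_{L-1}$. We first show that
\begin{equation}\label{eq:time}
G_{Q^*}(y,Q)\ge cs^2\quad\mbox{ if } |y-x_Q|_\infty\le 3s/2.
\end{equation}
Let $\beta=4/\kappa$. For $s^2<\beta$ this is immediate from ellipticity. Otherwise, consider $\psi(x)=\exp(-\beta|x-x_Q|_2^2/s^2)$. Since $\cosh t\ge1+t^2/2$,
\[
\calL\psi(x)\ge\psi(x)\Big[e^{-\beta/s^2}\big(1+2\kappa\beta^2|x-x_Q|_2^2/s^4\big)-1\Big].
\]
So $\calL\psi\ge0$ outside $Q$ and $\calL\psi\ge-\beta/s^2$ on $Q$. Optional stopping at the exit from $Q^*$ gives
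$(\beta/s^2)G_{Q^*}(y,Q)\ge e^{-9d\beta/4}-e^{-4d^2\beta}$, which proves \eqref{eq:time}.

By \eqref{eq:ABP}, $G_{Q^*}(y,E)\le Cs|E|^{1/d}$ for every set $E$. Hence there is $\eta_0\in(0,1)$, depending only on $d$ and $\kappa$, with the following property. Call $Q$ {\em heavy} for $F$ if $|F\cap Q|\ge(1-\eta_0)|Q|$. Then $G_{Q^*}(y,F\cap Q)\ge cs^2$ for heavy $Q$ and $y$ as in \eqref{eq:time}.

In particular, $\Gamma(F)\ge cL^2$ if $Q_0$ is heavy. Next, let $Q\ne Q_0$ be heavy, with dyadic parent $Q'$. Consider the successive excursions that start upon entering $Q'$ and end upon leaving $Q^*$. Each has expected duration at most $Cs^2$, since $\calL|x|_2^2=1$, and spends expected time at least $cs^2$ in $F\cap Q$. Thus $\Gamma(F\cap Q)\ge c\Gamma(Q')$.

Now let $F\subset Q_0$ with $|F|\ge|Q_0|/2$. If $Q_0$ is not heavy, let $F'$ be the union of the parents of the maximal heavy cubes. Then $F\subset F'$, because the singletons of $F$ are heavy. Moreover, $F'$ is a disjoint union of dyadic cubes, each of which is not heavy and has a heavy child. Therefore
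\[
|F'|\ge |F|/(1-\eta_0)\quad\mbox{ and }\quad\Gamma(F)\ge c\Gamma(F').
\]
After a bounded number of repetitions $Q_0$ becomes heavy. We conclude that $\Gamma(F)\ge c_1L^2$ for all such $F$, with $c_1=c_1(d,\kappa)>0$. The set of $x\in Q_0$ with $\Gamma(\{x\})<c_1L^2/|Q_0|$ must then have fewer than $|Q_0|/2$ elements.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:transience}
Since $\varepsilon\le1$, we may assume $q\le d$. Set
\[
s:=\frac d{d-1}\quad\mbox{ and }\quad\sigma:=1+\frac{(d-1)q}d,
\]
so that the assumption on $q$ reads $\sigma>s$. The main step is the following mean value inequality: in any environment, if $R\in\N$, $u\ge0$, and $\calL u=0$ on $\Lambda_R$, then
\begin{equation}\label{eq:MVI}
u(0)^s\le CR^{-\sigma}\sum_{y\in\Lambda_R}u(y)^s\varepsilon(y)^{-q},
\end{equation}
with $C$ depending only on $d$ and $q$.

Assume \eqref{eq:MVI} for the moment, and apply it to $u_R:=G_{\Lambda_{2R}}(\cdot,0)-G_{\Lambda_R}(\cdot,0)$. For $y\in\Lambda_R$ we have $u_R(y)\le G_{\Lambda_{3R}(y)}(y,0)$. By stationarity and then \eqref{eq:ABP},
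\begin{align*}
\esp\big(\varepsilon(0)u_R(0)\big)^s&\le CR^{-\sigma}\sum_{y\in\Lambda_R}\esp\Big[\varepsilon(y)^{-q}\big(\varepsilon(0)G_{\Lambda_{3R}(y)}(y,0)\big)^s\Big]\\
&=CR^{-\sigma}\,\esp\Big[\varepsilon(0)^{-q}\sum_{x\in\Lambda_R}\big(\varepsilon(x)G_{\Lambda_{3R}}(0,x)\big)^s\Big]\le CR^{s-\sigma}\,\esp\,\varepsilon(0)^{-q}.
\end{align*}
So the $L^s(\proba)$ norms of $\varepsilon(0)u_{2^j}(0)$ are summable in $j$. As $\varepsilon(0)>0$, it follows that
\[
G(0,0)=G_{\Lambda_1}(0,0)+\sum_{j=0}^\infty u_{2^j}(0)<\infty\quad\mbox{ almost surely},
\]
and the walk is transient.

We turn to \eqref{eq:MVI}, where we may assume $u(0)>0$. Let $t(y):=R+1-|y|_\infty$, let $x_0$ maximize $u(y)^st(y)^\sigma$ over $\Lambda_R$, and put $t:=t(x_0)$. Since $u(0)^sR^\sigma\le u(x_0)^st^\sigma$, it is enough to show that
\begin{equation}\label{eq:growth}
\sum_{y\in E}\varepsilon(y)^{-q}\ge ct^\sigma\quad\mbox{ with }\quad E:=\{y\in\Lambda_R:u(y)\ge u(x_0)/2\}.
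\end{equation}
If $t\le8$, the term $y=x_0$ suffices. Otherwise let $r:=\lfloor t/4\rfloor$, and normalize $u(x_0)=1$. On $\Lambda_{r+1}(x_0)\subset\Lambda_R$ we have $t(\cdot)\ge t/2$, and so $u\le\Theta:=2^{\sigma/s}$. Introduce
\[
v(y):=u(y)-\Theta|y-x_0|_2^2/r^2,
\]
and let $\xi$ be a random vector with independent coordinates, uniform on the real interval $[-1/(4dr),1/(4dr)]$.

On $\Lambda_{r+1}(x_0)$ we have $|\xi\cdot(y-x_0)|\le1/2$. The function $v(y)-\xi\cdot(y-x_0)$ thus equals $1$ at $x_0$ and is at most $1/2$ when $|y-x_0|_\infty=r+1$. Its maximum over $\Lambda_{r+1}(x_0)$ is therefore attained at some $y\in\Lambda_r(x_0)\cap E$. At such a point,
\[
v(y+e_i)-v(y)\le\xi_i\le v(y)-v(y-e_i),\quad i=1,\dots,d.
\]
These intervals have lengths $\ell_i=-2D_iv(y)\ge0$, and $\sum_i\omega_i(y)\ell_i=2\Theta/r^2$. Hence a given $y$ is a maximizer with probability at most
\[
\prod_{i=1}^d\min\Big\{1,\frac C{r\omega_i(y)}\Big\}\le\frac Cr\cdot r^{-(d-1)q/d}\varepsilon(y)^{-q}=Cr^{-\sigma}\varepsilon(y)^{-q}.
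\]
Here we bounded by $C/r$ one factor with $\omega_i(y)\ge1/d$, and applied $\min\{1,z\}\le z^{q/d}$ to the other $d-1$. Summing over $y\in E$ yields \eqref{eq:growth}, and Theorem \ref{thm:1} is proved.

\section{Recurrent environments}\label{sec:recurrence}
We construct the anchors in Section \ref{sec:prep} and attach them to a cube in Section \ref{sec:trap}. In Section \ref{sec:proof2} we pack the resulting traps and prove Theorem \ref{thm:2}.

\subsection{A preparation}\label{sec:prep}
Fix $\delta\in(0,1/2)$, and set
\[
K:=\lceil2/\delta\rceil,\qquad k_0:=2d(d+1)+1,\qquad k:=3^{d+1}k_0,\qquad M:=2(2K+1)(kd+1).
\]
In this subsection constants depend only on $d$ and $\delta$. Our aim is the following.

\begin{Prop}\label{prop:anchor}
For every $n\in\N$ there is a $cn^{-1-2\delta}$-elliptic flux $m$ such that
\begin{equation}\label{eq:anchor}
\min_im_i(0)\ge n,\quad\df(m)\le C,\quad\|m\|\le Cn^2,\quad\supp m\subset\Lambda_{Cn},\quad|\supp m|\le Cn.
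\end{equation}
\end{Prop}

We first introduce the pieces to be aggregated. Below, $\rho$ is a sufficiently large multiple of $M$, and
\[
\lambda:=\rho^{-2-\delta}.
\]

\subsubsection*{Runs}
During an {\em $i$-run}, a controlled walk chooses each axis $j\ne i$ with probability $\lambda$, and axis $i$ otherwise. It does so until its $i$-th coordinate belongs to a prescribed target set. The steps along axes $j\neq i$ are called {\em slips}.

In all our runs the $i$-th coordinate is confined to an interval of length at most $2\rho$. So from any position the expected remaining duration is at most $2\rho^2$, and the probability of a further slip is at most $2d\rho^{-\delta}$. Each of our controlled walks makes at most $3d$ runs, and is {\em aborted}, that is stopped for good, at its $K$-th slip. By the strong Markov property,
\begin{equation}\label{eq:abort}
\proba(\mbox{the walk is aborted})\le(6d^2\rho^{-\delta})^K\le C\rho^{-2}.
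\end{equation}

\subsubsection*{Rods}
Directions are taken modulo $d$. For $j\ne i$, let $[i-j]\in\{1,\dots,d-1\}$ be the residue of $i-j$. To a direction $i$ and a {\em color} $a\in\{1,\dots,k\}$ we associate the {\em offset} $b^{i,a}\in\Z^d$, given by
\[
b^{i,a}_i:=0,\qquad b_j^{i,a}:=(2K+1)\big(k[i-j]+a\big),\quad j\ne i.
\]
The point of this cyclic choice is that, for all colors $a$ and $a'$,
\begin{equation}\label{eq:cyclic}
b^{i+1,a'}_j>b_j^{i,a}+K\quad\mbox{ for all } j\ne i+1.
\end{equation}
For $j\neq i$, define the {\em track} $Z_j^{i,a}:=\{t\in\Z:\big||t|-b_j^{i,a}\big|\le K\}\subset(-M/2,M/2)$. For fixed $j$, the tracks of distinct pairs $(i,a)$ are disjoint from each other and from $[-K,K]$.

For $v\in\Z^d$ and a vector $b$ of non-negative integers, let $\pi_{v,b}$ be the law of $v+(\pm b_1,\dots,\pm b_d)$ with independent fair signs. A {\em rod} is a triple $\mathsf r=(v,i,a)$ consisting of a center $v\in M\Z^d$, a direction and a color. Its flux $w^{\mathsf r}$ is the occupation flux of a single $i$-run with initial law $\pi_{v,b^{i,a}}$ and target $\{v_i\pm\rho\}$. Its {\em core} is
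\[
\{x+te_i:x\in\supp\pi_{v,b^{i,a}},\ t\in\Z,\ |t|\le\rho/2\},
\]
a union of $2^{d-1}$ parallel segments. The flux $w^{\mathsf r}$ is $\lambda$-elliptic, $\|w^{\mathsf r}\|\le2\rho^2$, and
\begin{equation}\label{eq:core}
w^{\mathsf r}_i\ge2^{-d-1}\rho\quad\mbox{ on the core of }\mathsf r.
\end{equation}
To see this, let $|t|\le\rho/2$. A run that is never aborted takes on average $\rho-|t|\ge\rho/2$ steps along axis $i$ from the level $x_i=v_i+t$. The steps after its first slip contribute at most $2d\rho^{-\delta}\cdot\rho\le\rho/4$. The remaining ones are shared equally by the $2^{d-1}$ segments.

By \eqref{eq:occupation}, \eqref{eq:abort} and reflection symmetry, we also have
\begin{equation}\label{eq:rod}
\A w^{\mathsf r}\ge\frac{1-\chi}2(\nu_++\nu_-)-\pi_{v,b^{i,a}}.
\end{equation}
Here $\chi\le C\rho^{-2}$ is the probability that the run is aborted, the same for all rods, and $\nu_\pm$ is a mixture of laws $\pi_{v\pm\rho e_i,b}$ with $b_i=0$ and $|b-b^{i,a}|_\infty\le K$.

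\subsubsection*{Territories}
Partition $\Z^d$ into the {\em blocks} $u+[-M/2,M/2)^d$, $u\in M\Z^d$, and name each block by its center $u$. The rod $(v,i,a)$ {\em meets} the blocks $v+te_i$ with $t\in M\Z$ and $|t|\le\rho$, and it {\em crosses} those with $|t|\le\rho/4$.

Consider a finite family $\calR$ of rods and a finite set $\calU$ of blocks, called the {\em home}. For a block $u$, let $Z_j(u)$ be the union of the tracks $Z_j^{i,a}$ over the rods $(v,i,a)\in\calR$ that meet $u$ and have $i\ne j$, together with $[-K,K]$ if $u\in\calU$. The {\em territory} $\calT(\calR,\calU)$ is the set of sites $x$ such that
\[
x_j-u_j\in Z_j(u)\mbox{ for at least $d-1$ indices $j$, where $u$ is the block containing $x$}.
\]
It increases with $\calR$ and $\calU$, and it contains $\supp w^{\mathsf r}$ for every $\mathsf r\in\calR$. It is contained in the union of the home blocks and the blocks met by $\calR$.

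A vector $b$ of non-negative integers is a {\em port} at $u$ in either of two cases:
\begin{itemize}
\item $b_i=0$ and $|b-b^{i,a}|_\infty\le K$ for some $(v,i,a)\in\calR$ meeting $u$ (a port of direction $i$);
\item $u\in\calU$ and $|b|_\infty\le K$ (a home port).
\end{itemize}
The next lemma says that mass can be rerouted within a block, at the price of a bounded reduction of the flux on some cores.

\begin{Lem}\label{lem:junction}
Let $\calR_0\subset\calR$ be a family of rods that cross $u$ and include all $d$ directions. Call {\em gates} the offsets of the rods in $\calR_0$, and also the vector $0$ if $u\in\calU$. Let $\mu$ and $\mu'$ be non-negative combinations of the laws $\pi_{u,b}$, over ports and over gates respectively. Then there is a flux $h$, supported in the part of $\calT(\calR,\calU)$ in block $u$, such that
\[
\|h\|\le C\|\mu'\|,\qquad\|(\mu-\mu'+\A h)^-\|\le(\|\mu'\|-\|\mu\|)^+,
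\]
and $h_i$ is negative only on cores of rods in $\calR_0$ of direction $i$.
\end{Lem}

With this lemma, a flux can be dilated by aggregating rods with weights given by that flux.

\begin{Lem}\label{lem:dilation}
There is $C_1\ge1$ such that the following holds. Let $m$ be an $\alpha$-elliptic flux with $\alpha\rho\ge C_1$, and let $v\in M\Z^d$. For $x\in\supp m$ and $i=1,\dots,d$, let $\mathsf r(x,i)$ be a rod with center $v+\rho x$, direction $i$ and an arbitrary color. Let $\calR$ be the family of these rods, and
\[
W:=\sum_{x,i}m_i(x)w^{\mathsf r(x,i)}.
\]
Then there is a flux $m'$, supported in $\calT(\calR,\emptyset)$, such that $m'-W/2$ is $\lambda/8$-elliptic and
\[
\df(m')\le\df(m)+C\rho^{-2}\|m\|,\qquad\|m'\|\le C\rho^2\|m\|,\qquad|\supp m'|\le C\rho|\supp m|.
\]
\end{Lem}

\begin{proof}[Proof of Lemma \ref{lem:junction}]
Take $u=0$ and write $\pi_b=\pi_{0,b}$. Write $b\to b'$ if $\pi_{b'}-\pi_b=\A h$ for a flux $h$ with $\|h\|\le C$ and with the stated restrictions on its support and signs. It suffices to show that $b\to b'$ for every port $b$ and every gate $b'$. Indeed, we can then transfer the mass $\min\{\|\mu\|,\|\mu'\|\}$ from $\mu$ to $\mu'$, in proportion to the coefficients.

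For integers $0\le s\le t$, the function $\varphi(z)=(t-\max\{|z|,s\})^+$ on $\Z$ satisfies
\[
D\varphi=\tfrac12(\delta_t+\delta_{-t})-\tfrac12(\delta_s+\delta_{-s}),
\]
where $D$ is the one-dimensional version of $D_j$. Place $\varphi$ or $-\varphi$ in the $j$-th component of $h$, averaged over the lines in direction $j$ through $\supp\pi_b$. Within the block, this gives two moves:
\begin{enumerate}[(a)]
\item we may raise $b_j$, provided that $b_l\in Z_l(u)$ for all $l\ne j$;
\item we may lower $b_j$, provided that the other coordinates of $b$ agree with the offset of a rod in $\calR_0$ of direction $j$.
\end{enumerate}

Let $b$ be a port of direction $i$, and let $b'$ be the offset of any rod in $\calR_0$ of direction $i+1$. By \eqref{eq:cyclic}, $b_j<b_j'$ for $j\ne i+1$. First raise $b_i$ to $b'_i$, after which every coordinate lies in the corresponding set $Z_l(u)$. Then raise $b_j$ to $b_j'$ for each $j\ne i,i+1$. Finally lower $b_{i+1}$ to $0$. Thus $b\to b'$, and by repeating this at most $d$ times we reach the offset of any rod in $\calR_0$. From a home port we reach the offset of a rod in $\calR_0$ of direction $i$ directly, by raising the coordinates $j\ne i$ and then lowering coordinate $i$.

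It remains to reach the gate $0$ when $u\in\calU$. Let $b$ and $b'$ be the offsets of rods in $\calR_0$ of directions $1$ and $2$. Define $\bar b$ by $\bar b_2=b_2+1$ and $\bar b_j=b_j'$ for $j\ne2$. Then $b_j<\bar b_j$ and $0,b_j,\bar b_j\in Z_j(u)$ for all $j$. Starting from $\pi_b$, move each coordinate $j$ in turn by simple random walk until it belongs to $\{0,\pm\bar b_j\}$. The occupation flux is non-negative, of bounded norm, and supported in the territory. The final law is a mixture of $\pi_{b''}$ with $b_j''\in\{0,\bar b_j\}$, in which $\pi_0$ has weight
\[
\theta=\prod_{j=1}^d(1-b_j/\bar b_j)\ge M^{-d}.
\]
For every other term we have $b''\to\bar b\to b'\to b$, by (a), (b) and the previous paragraph. The sum $h$ of all these weighted fluxes satisfies $\A h=\theta(\pi_0-\pi_b)$. Dividing by $\theta$ gives $b\to0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:dilation}]
We record an observation that will be used again. Write $\one=(1,\dots,1)$. If $W$ is $\lambda$-elliptic, and fluxes $g\ge0$ and $h$ satisfy $g_i+h_i^-\le W_i/4$ for all $i$, then
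\begin{equation}\label{eq:repair}
W/2-g+h+\lambda|h|\one\ \mbox{ is $\lambda/8$-elliptic,}\quad\mbox{ and }\quad\df(\lambda|h|\one)\le d\lambda\|h\|.
\end{equation}
Indeed, each component is at least $\lambda(|W|+|h|)/4$, and their sum is at most $2(|W|+|h|)$. The bound on the defect follows from $D_i|h|\ge-|h|$.

By \eqref{eq:rod},
\[
\A W\ge\sum_{x\in\supp m}(\mu_x-\mu_x'),
\]
where $\mu_x$ collects the mass arriving in the block $v+\rho x$, and $\mu_x'$ is the weighted sum of the initial laws of the $d$ rods centered there. Their masses are
\[
\|\mu_x\|=(1-\chi)\big(|m|(x)+\A m(x)\big)\quad\mbox{ and }\quad\|\mu'_x\|=|m|(x).
\]
Apply Lemma \ref{lem:junction} in each of these blocks, with $\calR_0$ the $d$ rods centered there, and let $h$ be the sum of the resulting fluxes. Then $\|h\|\le C\|m\|$ and $\df(W+h)\le\df(m)+\chi\|m\|$.

In the block $v+\rho x$, the function $h_i^-$ is supported on the core of $\mathsf r(x,i)$, and is at most $C|m|(x)\le Cm_i(x)/\alpha$. By \eqref{eq:core}, $h_i^-\le W_i/4$ if $C_1$ is large enough. Now \eqref{eq:repair} with $g=0$ shows that $m':=W+h+\lambda|h|\one$ has the required ellipticity and defect. The last two bounds hold because each rod has flux of norm at most $2\rho^2$ and meets at most $C\rho$ blocks.
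\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:anchor}]
Call $\gamma\in(1,2]$ admissible if, with constants depending also on $\gamma$, there is for each $n$ a $cn^{-\gamma}$-elliptic flux satisfying \eqref{eq:anchor}. It is enough to check this for large $n$. It is also enough to have $\max_xm_1(x)\ge cn$ in place of the first condition, since we can then translate the flux, multiply it by a constant, and add its $d$ images under cyclic permutations of the axes.

The exponent $2$ is admissible. Take $m_1(te_1)=(n-|t|)^+$, with $m_1=0$ off the first axis, and $m_j=n^{-2}m_1$ for $j\ne1$. This flux is $n^{-2}/d$-elliptic, and its defect is at most $1+(d-1)n^{-2}\|m_1\|=d$.

Suppose that $\gamma$ is admissible. Given a large $n'$, let $m$ be the corresponding flux for $n=\lceil(n')^{1/(1+\gamma)}\rceil$. Choose a multiple $\rho$ of $M$, with $n^\gamma\le\rho\le Cn^\gamma$, to which Lemma \ref{lem:dilation} applies, and take $v=0$. Then $\rho\ge n$, and $\rho n$ is comparable to $n'$. The flux $m'$ is $\lambda/8$-elliptic, and satisfies the last four conditions of \eqref{eq:anchor} with $n'$ in place of $n$. By \eqref{eq:core}, $\max_xm_1'(x)\ge c\rho n$. Since $\lambda$ is comparable to $(n')^{-(2+\delta)\gamma/(1+\gamma)}$, the exponent
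\[
(2+\delta)\gamma/(1+\gamma)
\]
is admissible. The iterates of this map, started from $2$, decrease to $1+\delta$. So they fall below $1+2\delta$ after a number of steps depending only on $\delta$.
\end{proof}

\subsection{Traps}\label{sec:trap}
From now on, $\omega$ is an environment with $\uo\ge\kappa>0$, and constants may also depend on $\kappa$. Let $L$ be a large multiple of $M$, and set
\begin{equation}\label{eq:scales}
n:=\lceil L^{(d-1)/2}\rceil,\qquad\rho:=12L\left\lceil\frac{n^{1+3\delta}}{12L}\right\rceil,\qquad\lambda:=\rho^{-2-\delta},\qquad N:=L^{d-2}\log L.
\end{equation}
As $L\to\infty$, we have $\rho\sim n^{1+3\delta}$ and
\begin{equation}\label{eq:orders}
L=o(\rho),\qquad NL=o(\rho n),\qquad N=o(\rho^2).
\end{equation}
Let $m$ be the flux from Proposition \ref{prop:anchor}, and introduce the set of {\em nodes} $V:=\{-5L,3L,5L\}^d$. Let $\calR$ consist of one rod with center $v+\rho x$ and direction $i$ for each $v\in V$, $x\in\supp m$ and $i=1,\dots,d$. The colors are left free. Let the home be $\calU:=M\Z^d\cap\Lambda_{5L}$. We refer to the flux in the next proposition as a {\em trap}.

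\begin{Prop}\label{prop:trap}
For $L$ large enough, depending only on $d,\delta,\kappa$, and for any choice of colors, there is a $\lambda/8$-elliptic flux $\widehat m$, supported in $\calT(\calR,\calU)\cup\Lambda_{L+K}$, such that
\begin{enumerate}[(i)]
\item $\df(\widehat m)\le C$,
\item $\widehat m_i=\omega_i|\widehat m|$ for all $i$, except on at most $C\rho n$ sites,
\item $|\widehat m|\ge c\log L$ on at least $\frac12(L/(8d))^d$ sites.
\end{enumerate}
The flux is a measurable function of the restriction of $\omega$ to $\Lambda_L$.
\end{Prop}

\begin{proof}
We build $\widehat m$ from three parts: the anchors, a flux through the cube $\Lambda_L$, and a correction that recycles the outgoing mass.

\smallskip
{\em The anchors.} Since $n^{-1-2\delta}\rho\to\infty$, Lemma \ref{lem:dilation} applies to $m$ at each $v\in V$. Let $m'$ and $W$ be the sums over $v$ of the corresponding fluxes. Then $m'$ is supported in $\calT(\calR,\emptyset)$, the flux $m'-W/2$ is $\lambda/8$-elliptic, $\df(m')\le C$ and $|\supp m'|\le C\rho n$. By \eqref{eq:anchor} and \eqref{eq:core},
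\begin{equation}\label{eq:strong}
W_i\ge2^{-d-1}\rho n\quad\mbox{ on the core of each rod of direction $i$ centered at a node}.
\end{equation}

\smallskip
{\em The flux through the cube.} Start a controlled walk at the node $x^*:=(3L,\dots,3L)$, and let it proceed as follows unless it is aborted.
\begin{enumerate}[(1)]
\item For $i=1,\dots,d$, make an $i$-run with target $\{0,4L\}$.
\item If all these runs ended at $0$, follow the environment $\omega$ until leaving $\Lambda_{L-1}$, and then for $i=1,\dots,d$ make an $i$-run with target $\{t:|t|\ge L\}$. Otherwise skip this stage.
\item For $i=1,\dots,d$, make an $i$-run with target $\{\pm5L\}$.
\end{enumerate}
Let $f$ be $N$ times its occupation flux. It is $\lambda$-elliptic as soon as $\lambda\le\kappa$.

During an $i$-run in stage (1) or (3), the walk is in a home block, and its other $d-1$ coordinates are within $K$ of $L\Z\subset M\Z$. These runs therefore use at most $CL$ sites, all in $\calT(\calR,\calU)$. The runs of stage (2) stay in the shell $\{L-K\le|x|_\infty\le L+K\}$. Indeed, the first of them is empty if the exit occurred in coordinate $1$, and otherwise the exit coordinate stays within $K$ of $\pm L$ during it. In the later ones, coordinate $1$ stays within $K$ of $\pm L$. So $f$ is supported in $\calT(\calR,\calU)\cup\Lambda_{L+K}$, and $f_i=\omega_i|f|$ for all $i$ outside a set of at most $CL^{d-1}$ sites.

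The walk enters stage (2) with probability at least $5^{-d}-C\rho^{-2}$, and does so at a point of $\Lambda_K$. By Lemma \ref{lem:bulk},
\begin{equation}\label{eq:f}
|f|\ge cNL^{2-d}=c\log L\quad\mbox{ on at least }\tfrac12(L/(8d))^d\mbox{ sites}.
\end{equation}

If it is not aborted, the walk ends within distance $K$ of a corner $v\in\{\pm5L\}^d$. Let $p_v'$ be the probability of this event, and $\nu_v$ the conditional law of the endpoint. Reversing all steps along axis $i$ made after the $i$-run of stage (3) preserves both the law of the walk and this event. Hence $\nu_v$ is a mixture of $\pi_{v,b}$ over home ports $b$. By \eqref{eq:occupation},
\begin{equation}\label{eq:Af}
\A f\ge N\Big(\sum_vp_v'\nu_v-\delta_{x^*}\Big).
\end{equation}
The function $\varphi_v(x):=\prod_i(1+x_i/v_i)/2$ is affine in each coordinate, so it is a martingale along the walk, bounded uniformly in $L$. Its mean under $\nu_{v'}$ is $1$ if $v'=v$ and $0$ otherwise. With $p_v:=\varphi_v(x^*)$, optional stopping and \eqref{eq:abort} give
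\begin{equation}\label{eq:pv}
|p_v'-p_v|\le C\rho^{-2}.
\end{equation}

\smallskip
{\em The correction.} Consider the walk from $x^*$ that moves the coordinates $1,\dots,d$ in turn to $\pm5L$ by simple random walk, with no slips. Let $g^0$ be $N$ times its occupation flux, so that
\begin{equation}\label{eq:Ag}
\A g^0=N\Big(\sum_vp_v\delta_v-\delta_{x^*}\Big).
\end{equation}
The flux $g^0$ is a sum of $2^d-1$ pieces, each bounded by $5NL$. Each piece comes from a one-dimensional walk that starts at a node $v$, moves in a direction $i$, and ends at one of two other nodes. Replace this piece by the average of its $2^{d-1}$ translates by the vectors in $\supp\pi_{0,b^{i,a}}$, where $(v,i,a)\in\calR$. By \eqref{eq:orders}, the translates lie in the core of this rod, and the rod crosses all three nodes. Let $g$ be the sum of the new pieces.

In passing from $\A g^0$ to $\A g$, each point mass $\delta_u$ produced by a piece is replaced by $\pi_{u,b^{i,a}}$. For a node $u$, take as $\calR_0$ all rods that are centered at nodes and cross $u$. Then \eqref{eq:Af}, \eqref{eq:pv} and \eqref{eq:Ag} show that
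\[
\A(f-g)\ge\sum_{u\in V}(\mu_u-\mu_u'),\qquad\|\mu_u'\|\le CN,\qquad\|\mu_u'\|-\|\mu_u\|\le CN\rho^{-2},
\]
where $\mu_u$ is a non-negative combination over ports at $u$, and $\mu_u'$ one over gates. Lemma \ref{lem:junction}, applied at each node, provides a flux $h$ with $\|h\|\le CN$ and
\[
\df(f-g+h)\le CN\rho^{-2}\le C.
\]
The function $g_i+h_i^-$ is at most $CNL$, and is supported on the cores appearing in \eqref{eq:strong}. By \eqref{eq:orders}, it is at most $W_i/4$ for large $L$.

\smallskip
Finally, define
\[
\widehat m:=m'+f-g+h+\lambda|h|\one=(m'-W/2)+f+(W/2-g+h+\lambda|h|\one).
\]
By \eqref{eq:repair}, the three terms on the right are $\lambda/8$-elliptic. Hence so is $\widehat m$, and (iii) follows from \eqref{eq:f}. Also $\df(\widehat m)\le C+C\lambda N\le C$, which is (i). The flux $\widehat m-f$ is supported on at most $C\rho n$ sites of $\calT(\calR,\calU)$. Together with the properties of $f$ and $L^{d-1}\le\rho n$, this gives (ii) and the claim on the support. The environment enters only through the law of stage (2) and the proportional transfers in Lemma \ref{lem:junction}, so $\widehat m$ is measurable.
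\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}\label{sec:proof2}
We first prove a deterministic version in a finite box.

\begin{Prop}\label{prop:box}
There is $c_*>0$, depending only on $d$, with the following property. For every $p\in(0,1/(d-1))$ and $\kappa,\eta>0$, there exist $H\in\N$, $\kappa'>0$ and a measurable map that takes each environment $\omega$ on $B=[0,H)^d$ with $\uo\ge\kappa$ to an environment $\omega'$ on $B$ with $\uo'\ge\kappa'$, such that
\[
\sum_{x\in B:\,\omega'(x)\ne\omega(x)}\uo'(x)^{-p}\le\eta H^d\quad\mbox{ and }\quad\big|\{x\in B:G'_B(x,x)\ge1/\eta\}\big|\ge c_*H^d.
\]
Here $G'$ denotes the Green function of $\omega'$.
\end{Prop}

\begin{proof}
With the scales in \eqref{eq:scales}, both $\rho n$ and $\lambda^{-1}$ are comparable to powers of $L$ whose exponents tend to $d-1$ as $\delta\downarrow0$. Since $(1+p)(d-1)<d$, we can fix $\delta$ so that
\begin{equation}\label{eq:cost}
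\rho n=o(L^{d-1/2})\quad\mbox{ and }\quad\rho n\lambda^{-p}=o(L^d).
\end{equation}
Let $H=L^{d+1}$ and $J:=12L\Z^d\cap[H/4,3H/4]^d$. For large $L$, $(H/(25L))^d\le|J|\le(H/L)^d$. For each $z\in J$ we place a trap with center $z+\xi_z$, where $\xi_z\in M\Z^d\cap[0,L)^d$. Denote its rods and home by $\calR_z$ and $\calU_z$. Each trap has diameter at most $C\rho n$, and so lies in $B$. We now choose the shifts and the colors, independently of $\omega$, so that the traps have disjoint supports.

Take the $\xi_z$ independent and uniformly distributed. The rods of one trap meet at most $C\rho n$ blocks, and the cubes $z+[0,L)^d$ are disjoint. So for a given block, the number of $z$ such that $\calR_z$ meets it is a sum of independent indicators, with total mean at most $C\rho n(M/L)^d\le L^{-1/2}$. This number is at least $k_0$ with probability at most $L^{-k_0/2}$. There are at most $L^{d(d+1)}$ blocks to consider. By the choice of $k_0$, we can fix the shifts so that every block is met by fewer than $k_0$ of the families $\calR_z$.

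Within one family, at most $3^{d+1}$ rods of a given direction meet a given block. Hence at most $k$ rods of that direction meet it in total. The blocks met by a rod form an interval in a line of blocks. Coloring these intervals greedily in the order of their left endpoints, we see that $k$ colors suffice to give distinct colors to any two parallel rods that meet a common block.

Let $z\ne z'$. The homes $\calU_z$ and $\calU_{z'}$ are disjoint. By the coloring and the disjointness of tracks, the sets $Z_j(u)$ of the two traps are disjoint for every $j$ and $u$. Since $2(d-1)>d$, no site belongs to both territories. Next, the cube $\Lambda_{L+K}(z+\xi_z)$ lies in the home blocks of $z$, and its coordinates belong to $[-L-K,2L+K]$ modulo $12L$. As $\rho\in12L\Z$, every site of a block met by a rod has $d-1$ coordinates in $[3L-M,8L+M]$ modulo $12L$. So this cube avoids both the territory and the cube of $z'$. The supports are therefore disjoint.

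Define $\omega'_i:=\widehat m_i/|\widehat m|$ on the support of each trap $\widehat m$, and $\omega':=\omega$ elsewhere. By Proposition \ref{prop:trap}, at most $C\rho n(H/L)^d$ sites are changed, and $\uo'\ge\lambda/8$ at each of them. The first assertion now follows from \eqref{eq:cost} for large $L$, with $\kappa'=\min\{\kappa,\lambda/8\}$. Applying Lemma \ref{lem:flux} to each trap separately, we get $G'_B(x,x)\ge c\log L$ on at least $\frac12(200d)^{-d}H^d$ sites. This gives the second assertion for large $L$, with $c_*=\frac12(200d)^{-d}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We use the Rokhlin lemma for free measure-preserving actions of $\Z^d$ \citep{Conze,KW}: for every $H\in\N$ there is an event $F$ such that the events $T_xF$, $x\in[0,H)^d$, are disjoint and their union has probability at least $1/2$. The sites $y$ with $\one_F\circ T_y=1$ then form a stationary set, with intensity between $H^{-d}/2$ and $H^{-d}$, and the corresponding boxes $y+[0,H)^d$ are disjoint.

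Fix positive numbers $p_j\uparrow1/(d-1)$ with $p_j<1/(d-1)$, and let $\omega^{(0)}:=\omega$. Suppose that a uniformly elliptic factor environment $\omega^{(j-1)}$ and integers $H_1,\dots,H_{j-1}$ have been constructed. Choose $\eta_j>0$ with
\begin{equation}\label{eq:eta}
\eta_j\le2^{-j}\eta\quad\mbox{ and }\quad\eta_j|\Lambda_{H_l}|\le2^{-j}c_*/4\quad\mbox{ for all } l<j.
\end{equation}
Proposition \ref{prop:box}, with $p_j$, $\eta_j$ and the ellipticity constant of $\omega^{(j-1)}$, provides a side length $H_j$ and a map. Apply this map in each of the Rokhlin boxes of side $H_j$. The result is a uniformly elliptic factor environment $\omega^{(j)}$, and by stationarity
\begin{equation}\label{eq:stage}
\esp\big[\uo^{(j)}(0)^{-p_j};\ \omega^{(j)}(0)\ne\omega^{(j-1)}(0)\big]\le\eta_j,\qquad\proba\Big(G^{(j)}_{\Lambda_{H_j}}(0,0)\ge1/\eta_j\Big)\ge\frac{c_*}2.
\end{equation}

In particular, a given site is changed at stage $j$ with probability at most $\eta_j$. By the Borel--Cantelli lemma, almost surely each $\omega^{(j)}(x)$ is eventually constant in $j$. The limit $\omega^*$ thus has strictly positive entries, is a factor environment, and satisfies (i). Considering the last stage at which the origin is changed, we obtain for $0<p<1/(d-1)$
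\[
\esp\,\uo^*(0)^{-p}\le\esp\,\uo(0)^{-p}+\sum_{j=1}^\infty\esp\big[\uo^{(j)}(0)^{-p};\ \omega^{(j)}(0)\ne\omega^{(j-1)}(0)\big].
\]
Every term is finite, and the $j$-th is at most $\eta_j$ once $p_j\ge p$. With \eqref{eq:compare}, this proves (ii).

By \eqref{eq:eta}, $\omega^*$ agrees with $\omega^{(l)}$ throughout $\Lambda_{H_l}$ outside an event of probability at most $c_*/4$. So \eqref{eq:stage} yields $\proba(G^*(0,0)\ge1/\eta_l)\ge c_*/4$ for every $l$, and hence
\[
\proba(G^*(0,0)=\infty)\ge c_*/4.
\]
The walk is irreducible, so recurrence is a shift-invariant event. By ergodicity it has probability one, which is (iii).
\end{proof}

\end{document}
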